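\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\textsf{Generic complexity of the Conjugacy Problem in free-by-free groups and quasilinear conjugacy search in Miller's groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Ax}{Ax}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\pow}{pow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\newcommand{\T}{\mathcal T}

\begin{document}
\maketitle

\begin{abstract}
We study the Conjugacy Search Problem in semidirect products of two free groups of finite rank. In every such group with non-abelian normal factor we find a strongly generic set of words $g$ for which the problem is solved in polynomial time on all pairs $(g,g')$, with no restriction on $g'$. In Miller's groups we lower the known cubic bound to $O(n\log^5 n)$ for every weakly regular element $g$.
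\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the time complexity of the Conjugacy Search Problem in free-by-free groups $G=F\rtimes U$, where $F$ and $U$ are free of finite rank. The problem is to decide whether two words represent conjugate elements and, when they do, to produce a conjugator. All these groups have polynomial time Word Problem \cite{Sch}. However, Miller \cite{Miller} attached to every finitely presented group $H$ a free-by-free group $G(H)$ whose Conjugacy Problem is undecidable as soon as the Word Problem of $H$ is.

Borovik, Myasnikov and Remeslennikov \cite{BMR} located the difficulty in Miller's groups. They showed that the elements outside $F$, which we call \emph{weakly regular} after them, form a strongly generic set. They also solved the Conjugacy Search Problem in cubic time for all pairs $(g,g')$ with $g$ weakly regular. Gillis \cite{Gillis} later analysed conjugacy of the remaining elements. It matters here that $g'$ is arbitrary. Two independent random words are almost always told apart by abelianisation \cite{KMSS}, but that test never finds a conjugator.

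Less is known about other groups of this kind. Diekert, Myasnikov and Wei{\ss} \cite{DMW} obtained strongly generic polynomial algorithms for graphs of free abelian groups, in particular for (free abelian)-by-free groups. When $F$ is non-abelian, the method of Bogopolski, Martino and Ventura \cite{BMV} decides conjugacy of elements outside $F$. It rests on the twisted conjugacy algorithm of \cite{BMMV} and comes with no polynomial bound. Even for free-by-cyclic groups, Bridson, Riley and Sale \cite{BRS} record polynomial time solvability as open, and establish it for one family.

We strengthen the theorem of \cite{BMR} in two directions. First, we pass from Miller's groups to \emph{all} groups $F\rtimes U$ with $F$ non-abelian. We divide the input words into two strata:
\begin{itemize}
\item the \emph{regular} words, which have the following properties:
 \begin{itemize}
 \item they are recognised in polynomial time (Lemma \ref{le:recognition});
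 \item the Conjugacy Search Problem is decidable in polynomial time for all pairs $(g,g')$ with $g$ regular (Theorem \ref{th:main});
 \item they form a strongly generic set (Theorem \ref{th:generic});
 \end{itemize}
\item the remaining words, which form the \emph{Black Hole} of the algorithm.
\end{itemize}
Secondly, in Miller's groups we solve the problem for every weakly regular $g$ in time $O(n\log^5n)$, where $n$ is the length of the input (Theorem \ref{th:miller}). This is optimal up to the logarithmic factor. The conjugator is returned in compressed form, and can be written out in quadratic time. In a general free-by-free group we do not treat every element outside $F$, so the worst-case question of \cite{BRS} is not settled here.

The general algorithm uses one fixed word $W\in F$ that leaves a trace under every automorphism of $F$. A typical $g$ moves the boundary of $F$ across a segment labelled by a power of $W$. Every conjugate of $g$ has to cross the same segment, and this leaves polynomially many candidates for a conjugator.

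Several ingredients have predecessors. Lemma \ref{le:trace} is a quantitative relative of the persistence of long intersections of Genevois and Horbez \cite{GH}. Measuring twisting by powers in words is due to Alibegovi\'c \cite{Al}; see also \cite{CP}. The subdivision of a folding sequence in the Appendix is suggested by \cite{HM,Linton}, and the count in Section \ref{se:generic} is a simple variant of Gou\"ezel's pivoting \cite{Gou}. Compressed words are used as in \cite{Sch}. The conjugacy equations in Section \ref{se:miller} are essentially those of \cite{BMR}; what is new there is that they are solved for all cyclic permutations at once.

\section{Free-by-free groups}

\subsection{Preliminaries}

Fix a group $G=F\rtimes U$, where $F$ is free on $X=\{a_1,\dots,a_r\}$, $r\geqslant2$, and $U$ is free on a finite non-empty set $Y$. Inputs are words in $\Sigma=(X\cup Y)^{\pm1}$. For $g\in G$ we write $\bar g$ for its image in $U$ and $\phi_g$ for the automorphism $x\mapsto gxg^{-1}$ of $F$. The letter $C$ denotes constants that depend only on $G$.

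Elements of $F$ are identified with reduced words and with vertices of the Cayley tree $\T$. An element $x\ne1$ has length $|x|$, cyclic length $\|x\|$ and axis $\Ax(x)$. An \emph{end} is an infinite reduced word, and $\Cyl(p)$ is the set of ends beginning with $p$. A \emph{line} is the geodesic joining two distinct ends. Automorphisms of $F$ act on ends, hence on lines. The group $G$ acts on ends through $g\mapsto\phi_g$; for $g\in F$ this is left multiplication. We use three standard facts.
\begin{itemize}
\item[(T1)] If $\Ax(x)$ and $\Ax(y)$ are at distance $d>0$, then $\|xy\|=\|x\|+\|y\|+2d$, and $\Ax(xy)$ contains the bridge between them.
\item[(T2)] If $\Ax(x)\cap\Ax(y)$ is longer than $\|x\|+\|y\|$, then $x$ and $y$ commute and have the same axis.
\item[(BC)] (Bounded cancellation \cite{Cooper}, \cite[Lemma 3.1]{BFH}.) Let $\psi\in\Aut(F)$. If a vertex $x$ lies on the geodesic between two vertices or ends $\xi,\eta$, then $\psi(x)$ is within $\sum_{a\in X}|\psi(a)|$ of the geodesic between $\psi(\xi)$ and $\psi(\eta)$.
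\end{itemize}

For a reduced word $w$, let $\pow(w)$ be the largest $t$ such that $w$ has a subword $e^t$ with $e$ non-empty. Clearly
\begin{equation}\label{eq:pow}
\pow(xy)\leqslant\pow(x)+\pow(y)+1 .
\end{equation}
Let $\pow[w]$ be the maximum of $\pow$ over the cyclically reduced conjugates of $w$. The following is proved in \cite[Lemma 2.7 and Section 3]{Al} by means of train tracks.

\begin{theorem}\label{th:growth}
There are $\lambda>1$ and $d\geqslant1$, depending only on $r$, such that every $\phi\in\Out(F)$ of infinite order satisfies one of the following:
\begin{itemize}
\item[{\rm(a)}] $\limsup_k\|\phi^k(w)\|^{1/k}\geqslant\lambda$ for some $w\in F$;
\item[{\rm(b)}] there are $w\in F$, $1\leqslant s\leqslant d$ and $b\in\mathbb R$ such that $\pow[\phi^{sk}(w)]\geqslant k+b$ for all $k\geqslant1$.
\end{itemize}
\end{theorem}

We need an estimate in the opposite direction. Its proof is given in the Appendix.

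\begin{proposition}\label{pr:twist}
Let $\psi\in\Aut(F)$ satisfy $\sum_{a\in X}|\psi(a)|\leqslant V$ and $\pow(\psi(a))\leqslant P$ for all $a\in X$. Then for every $w\neq1$
\[
\pow[\psi(w)]\leqslant\pow[w]+CP(\log_2V)^{r-1}.
\]
\end{proposition}

\subsection{Compressed forms}

Every $g\in G$ is uniquely written as $z\bar g$ with $z\in F$. The word $z$ may be exponentially longer than the input, so we store it as a straight-line program. By \cite{Sch,Lohrey}, such a program for the reduced word $z$ is computable in polynomial time from a word for $g$. For reduced words stored in this way, lengths, subwords, longest common prefixes, reduced products and images under a fixed automorphism are also computable in polynomial time.

\begin{lemma}\label{le:short}
Let $z\in F$ be given by a word of length $N$ in $\Sigma$.
\begin{itemize}
\item[{\rm(i)}] $|z|\leqslant2^{CN}$ and $\pow(z)\leqslant CN$.
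\item[{\rm(ii)}] Given $j\leqslant|z|$ in binary, one can compute in polynomial time a word in $\Sigma$ of length at most $CN$ that represents the prefix of $z$ of length $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the word be $s_1\cdots s_N$, and let $z_i$ be the $F$-component of $s_i\cdots s_N$. Then $z_1=z$ and $z_{N+1}=1$. Moreover $z_i=s_iz_{i+1}$ if $s_i\in X^{\pm1}$, and $z_i=\phi_{s_i}(z_{i+1})$ if $s_i\in Y^{\pm1}$.

(i) The bound on $|z|$ is clear. Suppose that $z_i=\phi_{s_i}(z_{i+1})$ contains $e^t$. By (BC), $z_{i+1}$ contains the reduced form of $\phi_{s_i}^{-1}(e)^t$ with at most $C$ letters removed from each end. So $\pow(z_{i+1})\geqslant t-2C$. Together with (\ref{eq:pow}) this gives the second bound.

(ii) Let $p$ be a prefix of $z_i$. Put $p^*=s_i^{-1}p$ in the first case and $p^*=\phi_{s_i}^{-1}(p)$ in the second. Let $p'$ be the longest common prefix of $p^*$ and $z_{i+1}$. By (BC), $p^*=p'b$ with $|b|\leqslant C$. Thus $p=s_ip'b$ or $p=s_ip'bs_i^{-1}$, and we continue with $p'$. Only the number $|p'|$ is passed to the next step, so the programs do not grow.
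\end{proof}

\subsection{Barriers}

Let $X_2$ consist of the words $a_i$ and $a_ia_j$ $(i<j)$, and put $M=8r+3$. Define the positive word
\[
W=\prod_{c\in X_2}\ \prod_{a\in X}c^Mac^M ,
\]
with the factors in any fixed order. A \emph{barrier} is a segment of $\T$ labelled by $W$. For $\psi\in\Aut(F)$ put $\Lambda(\psi)=\max_{c\in X_2}\|\psi(c)\|$.

\begin{lemma}\label{le:trace}
Let $\psi\in\Aut(F)$ and $\Lambda=\Lambda(\psi)$. There is $\psi_1$ in the outer class of $\psi$ with $|\psi_1(a)|\leqslant4\Lambda$ for all $a\in X$, and the following hold.
\begin{itemize}
\item[{\rm(i)}] The images under $\psi$ of two lines that contain the same barrier have a common edge.
\item[{\rm(ii)}] If $\Ax(z)$ contains a barrier, then $\Lambda<\|\psi(z)\|$.
\item[{\rm(iii)}] If $\Ax(z)$ contains a barrier, then $\pow(\psi_1(a))\leqslant C\pow(\psi(z))$ for all $a\in X$.
\end{itemize}
\end{lemma}

\begin{proof}
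Choose $c\in X_2$ with $\|\psi(c)\|=\Lambda$. By (T1) the axes of the $\psi(a_i)$ are pairwise at distance at most $\Lambda/2$. By Helly's theorem for trees, some point $o'$ is within $\Lambda/4$ of all of them. Each $\psi(a_i)$ moves $o'$ by at most $3\Lambda/2$. So $\psi(c)$ moves $o'$ by at most $3\Lambda$, and some vertex $o\in\Ax(\psi(c))$ is within $\Lambda$ of $o'$. Put $\psi_1(x)=o^{-1}\psi(x)o$. Then $|\psi_1(a)|\leqslant4\Lambda$, and $\hat c=\psi_1(c)$ is cyclically reduced of length $\Lambda$.

The constant in (BC) for $\psi_1$ is at most $4r\Lambda$. Hence for every line $\ell$ and vertex $x$,
\begin{equation}\label{eq:trace}
[x,xc^M]\subseteq\ell\quad\Longrightarrow\quad
[\psi_1(x)\hat c^{\,4r},\ \psi_1(x)\hat c^{\,4r+3}]\subseteq\psi_1(\ell).
\end{equation}

(i) Every barrier contains a segment $[x,xc^M]$, and the segment on the right of (\ref{eq:trace}) does not depend on $\ell$. The automorphisms $\psi$ and $\psi_1$ act on lines in the same way up to a translation.

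(ii) By (\ref{eq:trace}) the axes of $\psi_1(z)$ and $\psi_1(xcx^{-1})$ share a segment of length $3\Lambda$. If $\|\psi(z)\|\leqslant\Lambda$, then (T2) shows that $z$ commutes with $xcx^{-1}$, so $\Ax(z)$ is labelled by $\cdots ccc\cdots$. This is impossible, since $W$ contains both $a_1^2$ and $a_2^2$.

(iii) Apply (\ref{eq:trace}) to both blocks $c^M$ of the subword $c^Mac^M$. We find that $\Ax(\psi_1(z))$ has segments labelled by $\hat c$ and by the reduced form $y$ of $\hat c^{\,M-4r}\psi_1(a)\hat c^{\,4r}$. By (ii) their lengths are less than $(M+4)\|\psi(z)\|$. So each of $\hat c$, $y$ is a concatenation of at most $M+5$ subwords of $\psi(z)^{\pm1}$. Since $\psi_1(a)$ is a product of $y$ and $M$ copies of $\hat c^{-1}$, the claim follows from (\ref{eq:pow}).
\end{proof}

Let $\zeta$ be the end $a_2a_2\cdots$. For $x\in G$ put $\mathcal A_x=\Ax(\phi_x(a_2))$. Then $x\zeta$ is an end of $\mathcal A_x$, and $\mathcal A_{hx}=h\mathcal A_x$ for $h\in F$.

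\begin{corollary}\label{co:primitive}
The axis of a primitive element contains no barrier. There is a constant $J$ such that, for all $x\in G$ and $s\in\Sigma$, the set $\mathcal A_x\cup\mathcal A_{xs}$ lies in a connected union of at most $J$ axes of primitive elements.
\end{corollary}

\begin{proof}
A primitive element is sent to $a_1$ by some automorphism, so the first claim follows from Lemma \ref{le:trace}(ii).

Call two distinct primitive elements $y,y'$ adjacent if they belong to a common basis. Then $yy'$ is primitive, and by (T1) the axes of $y$ and $y'$ either meet or both meet $\Ax(yy')$. Nielsen moves show that the adjacency graph is connected, and it is $\Aut(F)$-invariant. Hence the distance in it from $\phi_x(a_2)$ to $\phi_{xs}(a_2)$ does not depend on $x$.
\end{proof}

The next proposition will bound the exponent in a conjugator. Its constant does not depend on $\phi$.

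\begin{proposition}\label{pr:exponent}
Let $z\in F$ be given by a word of length $N$ in $\Sigma$, and let $\phi\in\Aut(F)$ have infinite order in $\Out(F)$. If $\Ax(\phi^l(z))$ contains a barrier, then $|l|\leqslant CN^r$.
\end{proposition}

\begin{proof}
Replacing $\phi$ by its inverse if necessary, we may assume that the barrier lies on $\Ax(\phi^{-l}(z))$ with $l\geqslant1$. Apply Lemma \ref{le:trace} to $\psi=\phi^l$ and the element $\phi^{-l}(z)$. With Lemma \ref{le:short}(i) it gives
\[
|\psi_1(a)|\leqslant2^{CN},\qquad\pow(\psi_1(a))\leqslant CN\qquad(a\in X).
\]
In case (a) of Theorem \ref{th:growth}, the inequality $\|\psi(w)\|\leqslant2^{CN}\|w\|$, valid for all $w$, implies $\lambda^l\leqslant2^{CN}$. So $l\leqslant CN$.

In case (b), apply Proposition \ref{pr:twist} to $\psi_1$ repeatedly. For all $k\geqslant1$ we get
\[
kl+b\leqslant\pow[\psi^{sk}(w)]\leqslant\pow[w]+sk\cdot CN^r .
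\]
Dividing by $k$ and letting $k\to\infty$ gives $l\leqslant dCN^r$.
\end{proof}

\section{The Conjugacy search problem for regular words}

\subsection{Good triples}

Put $L=2J+8$. Let $\theta_1,\dots,\theta_{128}$ be the words $a_1ba_1$, where $b$ runs over the positive words of length $7$ in $a_1,a_2$. The words
\[
f_i=\theta_iW^{L+1}\theta_i\qquad(1\leqslant i\leqslant128)
\]
are called \emph{markers}. For $z\in G$, the triple $(f_i,z,f_j)$ is \emph{good} if
\begin{equation}\label{eq:good}
zf_j\zeta\notin\Cyl(\theta_i^{-1}),\qquad
z\zeta\notin\Cyl(\theta_i^{-1}),\qquad
z^{-1}f_i^{-1}\zeta\notin\Cyl(\theta_j),
\end{equation}
and \emph{bad} otherwise.

\begin{lemma}\label{le:good}
\begin{itemize}
\item[{\rm(i)}] For every $z\in G$, at most $3\cdot128$ of the $128^2$ triples $(f_i,z,f_j)$ are bad.
\item[{\rm(ii)}] If $(f_i,z,f_j)$ is good, then $f_iz\Cyl(\theta_jW)\subseteq\Cyl(\theta_iW^{L+1})$.
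\end{itemize}
\end{lemma}

\begin{proof}
(i) The cylinders $\Cyl(\theta_i^{-1})$ are pairwise disjoint, so each of the first two conditions fails for at most one $i$ when $j$ is given. Similarly, the third fails for at most one $j$ when $i$ is given.

(ii) Let $\eta\in\Cyl(\theta_jW)$ and suppose that $z\eta\in\Cyl(\theta_i^{-1})$. Consider the line from $\zeta$ to $f_j\zeta$ and the line from $z^{-1}f_i^{-1}\zeta$ to $\eta$. Each starts outside $\Cyl(\theta_j)$ and finishes in $\Cyl(\theta_jW)$, so both contain the barrier $[\theta_j,\theta_jW]$. The image of the first line under $z$ has both ends outside $\Cyl(\theta_i^{-1})$, by (\ref{eq:good}). The image of the second has both ends inside this cylinder. The two images are therefore disjoint, contrary to Lemma \ref{le:trace}(i).

Thus $z\eta$ does not begin with $\theta_i^{-1}$, and the prefix $\theta_iW^{L+1}$ of $f_i$ survives in $f_iz\eta$.
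\end{proof}

\subsection{Regular words and their recognition}

A word $g$ in $\Sigma$ is \emph{regular} if the following two conditions hold.
\begin{itemize}
\item[(R1)] The centraliser of $\bar g$ in $U$ is cyclic; that is, $\bar g\ne1$ or $|Y|=1$.
\item[(R2)] Some cyclic permutation of $g$ is, letter for letter, a product
\begin{equation}\label{eq:regular}
f_{i_1}z_1f_{i_2}z_2\cdots f_{i_k}z_k,\qquad k\geqslant1,
\end{equation}
in which all the triples $(f_{i_s},z_s,f_{i_{s+1}})$ are good, where $i_{k+1}=i_1$.
\end{itemize}

\begin{lemma}\label{le:recognition}
One can decide in polynomial time whether a word is regular and, if it is, find a decomposition {\rm(\ref{eq:regular})}.
\end{lemma}

\begin{proof}
Condition (R1) is checked by free reduction. For $x\in G$, the first $t$ letters of $x\zeta$ are those of the reduced word $\phi_x(a_2^t)$. So (\ref{eq:good}) can be tested in polynomial time.

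Take a cyclic permutation that begins with a marker, and append a copy of this marker at the end. Draw an arrow from an occurrence of a marker to a later, disjoint occurrence if the two form a good triple with the word between them. A decomposition (\ref{eq:regular}) is a directed path from the first occurrence to the appended one.
\end{proof}

If $g$ has the form (\ref{eq:regular}), then $k$ applications of Lemma \ref{le:good}(ii) give
\begin{equation}\label{eq:contract}
g\Cyl(p)\subseteq\Cyl(pW^L),\qquad\text{where }p=\theta_{i_1}W .
\end{equation}

\subsection{The Conjugacy criterion}

For $x\in G$ let $o_x$ be the vertex of $\mathcal A_x$ nearest to $1$. It is a prefix of the reduced word $\phi_x(a_2)$. For $x,y\in G$ let $m(x,y)$ be the median in $\T$ of the vertices $o_{xy^{-1}}$, $o_x$, $o_{xy}$.

\begin{theorem}\label{th:criterion}
Let $g$ be a regular word of the form {\rm(\ref{eq:regular})}, let $\sigma=[p,pW^L]$, and let $u_0$ generate the centraliser of $\bar g$ in $U$. Let $g'$ be a word that represents a conjugate of $g$, and let $n$ be the total length of $g$ and $g'$. Then some cyclic permutation $g''$ of $g'$ has the following property. For every $v\in U$ with $v\bar g''v^{-1}=\bar g$ and $|v|\leqslant n$, there are a vertex $w\in\sigma$ and an integer $l$ with $|l|\leqslant Cn^r$ such that
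\begin{equation}\label{eq:candidate}
y=w\cdot m(u_0^lv,g'')^{-1}\cdot u_0^lv
\end{equation}
satisfies $yg''y^{-1}=g$.
\end{theorem}

\begin{proof}
Let $\pi$ be the nearest point projection of vertices and ends to $\sigma$. We identify $\sigma$ with $[0,L]$, so that each copy of $W$ has length $1$. Put $\Omega=\Cyl(p)$. Then $\pi=0$ on ends outside $\Omega$, and $\pi=L$ on $g\Omega$ by (\ref{eq:contract}). By Corollary \ref{co:primitive}, the projection of a primitive axis has diameter less than $2$, and
\begin{equation}\label{eq:step}
|\pi(x\zeta)-\pi(xs\zeta)|<2J\qquad(x\in G,\ s\in\Sigma).
\end{equation}

\paragraph{Step 1: every conjugate crosses $\sigma$.}
The sets $g^k\Omega$, $k\in\mathbb Z$, decrease with $k$. For $x\in G$ put
\[
\nu(x)=\sup\{k\mid x\zeta\in g^k\Omega\}\in\mathbb Z\cup\{\pm\infty\}.
\]
If $x\zeta\in g^{k+1}\Omega$ and $xs\zeta\notin g^k\Omega$, then $g^{-k}x$ violates (\ref{eq:step}). So $\nu$ changes by at most $1$ along an edge of the Cayley graph of $G$. Since $\nu(p)=0$, the function $\nu$ is finite everywhere. Also $\nu(gx)=\nu(x)+1$.

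Choose $y_0$ with $y_0g'y_0^{-1}=g$. The path through $y_0$ labelled $\cdots g'g'g'\cdots$ visits all the points $g^ky_0$. Hence $x\mapsto\pi(x\zeta)$ takes both values $0$ and $L$ on this path. By (\ref{eq:step}) the path has a vertex $y$ with
\[
4\leqslant\pi(y\zeta)<L-4 .
\]
The element $y^{-1}gy$ is represented by a cyclic permutation $g''$ of $g'$. We have $y\zeta\in\Omega\smallsetminus g\Omega$, so $\pi(g^{-1}y\zeta)=0$ and $\pi(gy\zeta)=L$. Since $g^{\pm1}y=y(g'')^{\pm1}$, it follows that
\begin{equation}\label{eq:three}
\pi(\mathcal A_{y(g'')^{-1}})\subseteq[0,2),\quad
\pi(\mathcal A_y)\subseteq(2,L-2),\quad
\pi(\mathcal A_{yg''})\subseteq(L-2,L].
\end{equation}

\paragraph{Step 2: the exponent.}
Both $\bar y$ and $v$ conjugate $\bar g''$ to $\bar g$. Hence $y=hu_0^lv$ with $h\in F$ and $l\in\mathbb Z$. The element
\[
z=\phi_{v(g'')^{-1}}(a_2)\,\phi_{vg''}(a_2)
\]
is given by a word of length at most $Cn$ in $\Sigma$. By (T1), the axis of $\phi_{hu_0^l}(z)$ contains the bridge between the first and third axes in (\ref{eq:three}). This bridge contains a barrier, and hence so does $\Ax(\phi_{u_0}^l(z))$. If $\phi_{u_0}$ has infinite order in $\Out(F)$, Proposition \ref{pr:exponent} gives $|l|\leqslant Cn^r$.

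Suppose that it has finite order $t$. Orders of torsion elements of $\Out(F)$ are bounded, so $t\leqslant C$. Some $\omega\in Fu_0^t$ centralises $F$. The centraliser of $F$ is normal in $G$ and meets $F$ trivially, while $[\omega,g]\in F$. So $\omega$ commutes with $g$. Multiplying $y$ on the left by a power of $\omega$ preserves both (\ref{eq:three}) and the equation $yg''y^{-1}=g$. We may therefore assume $0\leqslant l<t$.

\paragraph{Step 3: the factor $h$.}
Put $x=u_0^lv$. The vertices $ho_{x(g'')^{-1}}$, $ho_x$, $ho_{xg''}$ lie on the three axes in (\ref{eq:three}), in this order. Their projections to $\sigma$ are strictly increasing, so their median is the projection $w\in\sigma$ of the middle one. Thus $h\cdot m(x,g'')=w$, which is (\ref{eq:candidate}).
\end{proof}

\subsection{Algorithm I for the Conjugacy search problem}

\noindent{\sc Input:} a regular word $g$ and an arbitrary word $g'$, of total length $n$.
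\begin{itemize}
\item[]{\sc Step 0.} Replace $g$ by a cyclic permutation of the form (\ref{eq:regular}). Compute $\sigma$ and $u_0$.
\item[]{\sc Step 1.} If $\bar g$ and $\bar g'$ are not conjugate in $U$, answer ``no''. Otherwise, for each cyclic permutation $g''$ of $g'$ find $v\in U$ with $v\bar g''v^{-1}=\bar g$ and $|v|\leqslant n$.
\item[]{\sc Step 2.} For all $g''$, all vertices $w\in\sigma$ and all $|l|\leqslant Cn^r$, compute the element $y$ of (\ref{eq:candidate}) and test whether $yg''y^{-1}=g$.
\item[]{\sc Step 3.} If a test succeeds, return $y$, corrected for the two cyclic permutations. Otherwise answer ``no''.
\end{itemize}

\begin{theorem}\label{th:main}
Let $G=F\rtimes U$, where $F$ and $U$ are free of finite ranks $r\geqslant2$ and $|Y|\geqslant1$. Algorithm I solves the Conjugacy Search Problem in polynomial time for all pairs $(g,g')$ in which $g$ is a regular word and $g'$ is arbitrary. The conjugator is returned as a word of length $O(n^{r+1})$.
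\end{theorem}

\begin{proof}
Positive answers are verified, and negative ones are justified by Theorem \ref{th:criterion}. The segment $\sigma$ has bounded length, so there are $O(n^{r+1})$ candidates. For each of them, $x=u_0^lv$ has length $O(n^{r+1})$.

The vertex $o_x$ is the longest common prefix of $\phi_x(a_2)$ and its inverse, and the other two vertices are found in the same way. The median of three reduced words is the longest of their pairwise common prefixes. So $m(x,g'')$ is computable in compressed form, as a prefix of an element of $F$ given by a word of length $O(n^{r+1})$ in $\Sigma$. Lemma \ref{le:short}(ii) turns it into a word of length $O(n^{r+1})$. The test in Step 2 is then an instance of the Word Problem of polynomial size.
\end{proof}

\section{Miller's groups}\label{se:miller}

Let $H=\langle S\mid R_1,\dots,R_m\rangle$ be a finite presentation. Put $T=\{t_1,\dots,t_m\}$ and $D=\{d_s\mid s\in S\}$. The group $G(H)$ is generated by $q$, $S$, $T$, $D$. Its relations say that $T\cup D$ commutes with $S$ and that
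\[
t_i^{-1}qt_i=qR_i,\qquad d_s^{-1}qd_s=s^{-1}qs .
\]
Thus $G(H)=F\rtimes U$ with $F=F(S,q)$ and $U=F(T,D)$. Put $K=U\times F(S)$. Define homomorphisms $\gamma_1,\gamma_{-1}\colon U\to F(S)$ by
\[
\gamma_1(t_i)=1,\qquad\gamma_{-1}(t_i)=R_i^{-1},\qquad\gamma_{\pm1}(d_s)=s^{-1},
\]
and write $v^{[\epsilon]}=v\gamma_\epsilon(v)\in K$. Then $G(H)$ is the HNN-extension of $K$ with relations
\begin{equation}\label{eq:hnn}
v^{[\epsilon]}q^\epsilon=q^\epsilon v^{[-\epsilon]}\qquad(v\in U,\ \epsilon=\pm1).
\end{equation}

\subsection{Normal forms of elements of $G(H)$}

Time is measured on a random access machine with words of logarithmic size. Mehlhorn, Sundar and Uhrig \cite{MSU} give a deterministic data structure for a family of strings. It tests equality in constant time, and creates new strings by joining or splitting old ones. The $j$-th operation, on strings of length $N$, costs $O(\log N(\log j\log^*j+\log N))$. For us $j$ and $N$ are polynomial in $n$, so this is $O(\log^3n)$.

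We store each reduced word of $F(S)$ with its length and its inverse. The cancellation in a product is found by binary search. Hence one \emph{multiplication} in $F(S)$ costs $O(\log^4n)$.

We call an expression
\begin{equation}\label{eq:cyclic}
g=q^{\epsilon_1}h_1\cdots q^{\epsilon_k}h_k\,u^{[\epsilon_1]},\qquad k\geqslant1,\ h_i\in F(S),\ u\in U,
\end{equation}
\emph{cyclically reduced} if $h_i\ne1$ whenever $\epsilon_{i+1}=-\epsilon_i$, where $\epsilon_{k+1}=\epsilon_1$. Such an expression is determined by the element $g$.

\begin{lemma}\label{le:normal}
Given a word of length $n$ with image $u$ in $U$, one can conjugate it, using $O(n)$ multiplications, either to an element $hu$ with $h\in F(S)$ or to a cyclically reduced form {\rm(\ref{eq:cyclic})}. All words of $F(S)$ that occur have length $O(n)$. The conjugator is a product of $O(n)$ such words and letters $q^{\pm1}$.
\end{lemma}

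\begin{proof}
First we find the normal form $h_0q^{\epsilon_1}h_1\cdots q^{\epsilon_k}h_ku$, whose $F$-component is reduced. Read the word from the left, keeping $\gamma_{\pm1}(v)$ for the image $v\in U$ of the current prefix. A letter of $S^{\pm1}$ multiplies the last syllable $h_k$. A letter of $(T\cup D)^{\pm1}$ updates $\gamma_{\pm1}(v)$. A letter $q^\epsilon$ appends
\[
vq^\epsilon v^{-1}=\gamma_\epsilon(v)^{-1}q^\epsilon\gamma_{-\epsilon}(v),
\]
after which at most one pair of letters $q^{\pm1}$ cancels.

Multiplying a normal form on the \emph{left} by a generator lengthens each syllable by at most a constant. So the syllables of the normal form of every prefix have length $O(n)$.

If $k\geqslant1$, conjugation by $h_0$ gives the form (\ref{eq:cyclic}) with last syllable $h_kh_0\gamma_{\epsilon_1}(u)^{-1}$. It is cyclically reduced unless this syllable is trivial and $\epsilon_k=-\epsilon_1$. In that case a further conjugation by $q^{\epsilon_1}$ gives
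\[
h_1q^{\epsilon_2}\cdots q^{\epsilon_{k-1}}h_{k-1}\gamma_{-\epsilon_1}(u)\,u,
\]
and we repeat. Each round takes $O(1)$ multiplications and involves a bounded number of the original syllables.
\end{proof}

\subsection{The Conjugacy criterion in $G(H)$}

Let $u\ne1$, and write $u=u_0^\mu$ with $\mu\geqslant1$ and $u_0$ not a proper power. For a cyclically reduced form (\ref{eq:cyclic}), extend the signs $\epsilon_i$ periodically to all $i\geqslant1$. Define actions of $U$ on $F(S)$ by
\[
v*_ih=\gamma_{-\epsilon_i}(v)\,h\,\gamma_{\epsilon_{i+1}}(v)^{-1},
\]
and extend the syllables by $h_{i+k}=u*_ih_i$. Put $p_j=q^{\epsilon_1}h_1\cdots q^{\epsilon_j}h_j$.

\begin{lemma}\label{le:miller-criterion}
\begin{itemize}
\item[{\rm(i)}] Elements $hu$ and $h'u$ of $K$ are conjugate in $G(H)$ if and only if either $h,h'$ are conjugate in $F(S)$, or, for some $\epsilon$, they are conjugate in $F(S)$ to $\gamma_\epsilon(u)$ and $\gamma_{-\epsilon}(u)$ respectively.
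\item[{\rm(ii)}] A cyclically reduced element {\rm(\ref{eq:cyclic})} is not conjugate into $K$. It is conjugate to a cyclically reduced $g'=q^{\epsilon'_1}h'_1\cdots q^{\epsilon'_{k'}}h'_{k'}u^{[\epsilon'_1]}$ if and only if $k=k'$ and there are $0\leqslant j<k$ and $l\in\mathbb Z$ with
\begin{equation}\label{eq:match}
\epsilon'_i=\epsilon_{i+j},\qquad h'_i=u_0^l*_{i+j}h_{i+j}\qquad(i\geqslant1).
\end{equation}
In this case $xgx^{-1}=g'$ for $x=(u_0^l)^{[\epsilon'_1]}p_j^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Britton's lemma, conjugate elements of $K$ are linked by a chain of conjugations in $K$ and replacements of $v^{[\epsilon]}$ by $v^{[-\epsilon]}$. Along the chain the $U$-component stays conjugate to $u$. So in each replacement $\gamma_{\pm1}(v)$ is conjugate to $\gamma_{\pm1}(u)$. The converse follows from (\ref{eq:hnn}).

(ii) Relation (\ref{eq:hnn}) gives $v^{[\epsilon_i]}q^{\epsilon_i}h=q^{\epsilon_i}(v*_ih)\,v^{[\epsilon_{i+1}]}$. Hence, for $x=v^{[\epsilon_{j+1}]}p_j^{-1}$,
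\begin{equation}\label{eq:conj}
xgx^{-1}=\Big(\prod_{i=j+1}^{j+k}q^{\epsilon_i}(v*_ih_i)\Big)(vuv^{-1})^{[\epsilon_{j+1}]}.
\end{equation}
This proves sufficiency.

For necessity, consider the Bass--Serre tree. The oriented edge $E_\epsilon$ from $K$ to $q^\epsilon K$ has stabiliser $\{v^{[\epsilon]}\mid v\in U\}$. The element $g$ has translation length $k$, and the edges $p_jE_{\epsilon_{j+1}}$, $0\leqslant j<k$, form a fundamental domain of its axis. If $xgx^{-1}=g'$, then $k=k'$. After multiplying $x$ on the right by a power of $g$, we have $xp_jE_{\epsilon_{j+1}}=E_{\epsilon'_1}$ for some $j$. Thus $\epsilon'_1=\epsilon_{j+1}$ and $x=v^{[\epsilon_{j+1}]}p_j^{-1}$ for some $v$. Comparing (\ref{eq:conj}) with $g'$ gives $v=u_0^l$ and (\ref{eq:match}) for $i\leqslant k$. It then holds for all $i$, since $v$ commutes with $u$.
\end{proof}

To treat all $j$ at once, we choose a representative in each orbit of $\langle u_0\rangle$.

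\begin{lemma}\label{le:canonical}
Let $\alpha,\beta\in F(S)$ have length $O(n)$, and let $\mathbb Z$ act on $F(S)$ by $l\cdot h=\alpha^lh\beta^{-l}$. Every orbit is a fixed point or is free. One can select an element $\hat h$ in each free orbit so that the following holds. After $O(n)$ preliminary multiplications, for any non-fixed $h$ of length $O(n)$, both $\hat h$ and the integer $l$ with $h=l\cdot\hat h$ are found using $O(\log n)$ multiplications. Moreover $|l|=O(n)$.
\end{lemma}

\begin{proof}
The first claim follows from uniqueness of roots in free groups. Write $\alpha=b\alpha_0b^{-1}$ and $\beta=b'\beta_0b'^{-1}$ with $\alpha_0,\beta_0$ cyclically reduced. Replacing $h$ by $b^{-1}hb'$, we may assume that $\alpha$ and $\beta$ are cyclically reduced.

Then $\delta(l)=|\alpha^lh\beta^{-l}|$ is the distance between the vertices $\alpha^{-l}$ and $h\beta^{-l}$. These move along geodesics of a tree at constant (possibly zero) speeds, so $\delta$ is convex.

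Let $h$ be non-fixed, so that $\beta_1=h\beta h^{-1}\neq\alpha$. If $\alpha$ and $\beta_1$ commute, then $\alpha^l\beta_1^{-l}=(\alpha\beta_1^{-1})^l$ has length at least $|l|$. If they do not, then by (T2) only $O(n)$ letters cancel in $\alpha^l\beta_1^{-l}$. In both cases $\delta(l)\geqslant|l|-O(n)$. Since $\delta(0)=O(n)$, the least minimiser $l^*$ of $\delta$ exists and is $O(n)$ in absolute value. The element $\hat h=l^*\cdot h$ depends only on the orbit.

Tabulate $\alpha^l$ and $\beta^l$ for $|l|=O(n)$. Then $l^*$ is found by binary search on the sign of $\delta(l+1)-\delta(l)$.
\end{proof}

\subsection{Conjugacy search problem in $G(H)$}

\begin{theorem}\label{th:miller}
Let $H$ be a finitely presented group. The Conjugacy Search Problem in $G(H)$ is decidable in deterministic time $O(n\log^5n)$ for all pairs $(g,g')$ of words of total length $n$ with $g\notin F(S,q)$. The conjugator is returned as a straight-line program of size $O(n)$ over the generators. It can be written out as a word in time $O(n^2)$.
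\end{theorem}

\begin{proof}
Conjugacy search and extraction of roots in a free group take linear time, by string matching \cite{KMP}. If $\bar g$ and $\bar g'$ are not conjugate, we answer ``no''. Otherwise we conjugate $g'$ by an element of $U$ of length at most $n$, so that $\bar g=\bar g'=u\ne1$. We compute $u_0$ and $\mu$, and apply Lemma \ref{le:normal} to both words. If exactly one of the results lies in $K$, the answer is ``no''.

\paragraph{Case (i): both elements lie in $K$.}
Lemma \ref{le:miller-criterion}(i) leaves a bounded number of conjugacy tests on words of length $O(n)$ in $F(S)$. These tests also provide the conjugator.

\paragraph{Case (ii): both have the form (\ref{eq:cyclic}).}
We may assume $k=k'$. Call an index $i$ \emph{moving} if $u_0*_ih_i\ne h_i$. There are only four actions $*_i$, one for each pair of signs. Apply Lemma \ref{le:canonical} to each of them, and write $h_i=u_0^{l_i}*_i\hat h_i$ for every moving $i\leqslant k$. For larger indices, $\hat h_{i+k}=\hat h_i$ and $l_{i+k}=l_i+\mu$. Let $i^+$ be the first moving index after $i$. Define the label of $i$ to be
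\[
(\epsilon_i,\epsilon_{i+1},\hat h_i,\,l_{i^+}-l_i)\ \text{ if $i$ is moving},\qquad
(\epsilon_i,\epsilon_{i+1},h_i,\,\varnothing)\ \text{ otherwise}.
\]
The labels are periodic with period $k$. Compute them for $g'$ in the same way.

Condition (\ref{eq:match}) says that the signs and the orbits agree after a shift by $j$, and that $l'_i-l_{i+j}=l$ for all moving indices $i$ of $g'$. So it holds for some $l$ exactly when the two sequences of labels agree after a shift by $j$. Labels are compared in constant time. Hence the Knuth--Morris--Pratt algorithm finds such a $j$, or shows that there is none, in $O(k)$ steps. Then $l=l'_i-l_{i+j}$ for any moving $i\leqslant k$, and $l=0$ will do if no index is moving. In particular $|l|=O(n)$.

Altogether we have used $O(n\log n)$ multiplications, which gives the time bound. The conjugator is a product of the initial conjugator from $U$, the two conjugators of Lemma \ref{le:normal} and the element given by Lemma \ref{le:miller-criterion}, or their inverses. A record of the multiplications in Lemma \ref{le:normal}, with repeated squaring for $u_0^l$, yields a program of size $O(n)$ for it. To write it out, repeat those $O(n)$ multiplications with explicit words of length $O(n)$, and note that $(u_0^l)^{[\epsilon]}$ has length $O(n^2)$.
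\end{proof}

\section{Probabilistic estimates}\label{se:generic}

We return to an arbitrary group $G=F\rtimes U$. A set of words is \emph{strongly generic} if the proportion of words of length $n$ outside it is $O(\delta^n)$ for some $\delta<1$. One may count either all words in $\Sigma$ or only the freely reduced ones.

\begin{theorem}\label{th:generic}
The set of regular words is strongly generic, both among all words and among freely reduced words.
\end{theorem}

\begin{proof}
If $|Y|=1$, condition (R1) always holds. If $|Y|\geqslant2$, then $U$ is non-amenable. The words with $\bar g=1$ then form an exponentially small proportion, by Kesten's theorem \cite{Kesten} for all words and by the cogrowth theorem of Grigorchuk and Cohen \cite{Cohen} for reduced ones. It remains to consider (R2).

Let $b$ be the common length of the markers. Cut a random word of length $n$ into $\lfloor n/(b+1)\rfloor$ blocks of length $b+1$ and a remainder. Call a block \emph{marked} if its last $b$ letters form a marker. In either model, whatever the preceding letters are, a block is marked with probability at least $|\Sigma|^{-b-1}$. By Chernoff's bound there is $c>0$ such that, with probability exponentially close to $1$, the number $k$ of marked blocks is at least $cn$.

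Condition on the positions of the marked blocks and on all letters outside their markers. All markers are reduced and begin and end with $a_1$. So in either model the $k$ markers are now independent and uniformly distributed.

Regard the word as cyclic and declare these $k$ markers \emph{active}. Suppose that two distinct active markers, consecutive in the cyclic order, form a bad triple with the whole word between them. Then deactivate both. Repeat this for as long as possible. If at least two markers remain active, they give a decomposition (\ref{eq:regular}).

Otherwise $\lfloor k/2\rfloor$ ordered pairs have been deactivated. These pairs are nested like brackets, so their family is determined by saying of each marker whether it is first in a pair, second in a pair, or unpaired. There are thus at most $3^k$ possible families.

Fix one family, and reveal its pairs in an order in which they could have been deactivated. When a pair is revealed, the word between its two markers is already known. By Lemma \ref{le:good}(i), the conditional probability that the pair is bad is at most $3/128<1/36$. Hence (R2) fails with conditional probability at most
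\[
3^k\cdot36^{-(k-1)/2}=6\cdot2^{-k}\leqslant6\cdot2^{-cn}.\qedhere
\]
\end{proof}

\section{Appendix: Twisting along Stallings folds}

\subsection{Heights and twisting}

In this Appendix a \emph{graph} is finite and connected, with oriented edges labelled by $X$. Morphisms send edges to edges and preserve labels. The \emph{core} of a graph is the smallest subgraph that carries its fundamental group. For $P\geqslant1$, a \emph{$P$-path} is an edge path whose label $w$ is reduced and has $\pow(w)\leqslant P$. Such a path is immersed, and its image under a morphism is again a $P$-path.

Let $\Delta$ be a graph and $1\ne e\in\pi_1\Delta$. The \emph{height} $h_e$ on the universal cover $\tilde\Delta$ is the nearest point projection to the axis of $e$, followed by an affine coordinate on the axis such that $h_e(ex)=h_e(x)+1$. It is defined up to an additive constant.

Let $f\colon\Delta\to\Delta'$ be a morphism that is a homotopy equivalence. We identify the two fundamental groups, choose an equivariant lift $\tilde f$, and put
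\[
\delta_e=h'_e\circ\tilde f-h_e,\qquad
\tau(f)=\sup_{e\ne1}\ \sup_{x,y}\,|\delta_e(x)-\delta_e(y)|,
\]
where $x,y$ range over the vertices of $\tilde\Delta$. Clearly $\tau(f'\circ f)\leqslant\tau(f')+\tau(f)$.

\begin{lemma}\label{le:folds}
Let $f\colon\Delta\to\Delta'$ be as above. Suppose that $\Delta$ has rank $k\geqslant1$, has at most $V$ edges, where $V\geqslant2$, and is a union of $\kappa$ $P$-paths. Then
\[
\tau(f)\leqslant C(k,\kappa)\,P(\log_2V)^{k-1}.
\]
\end{lemma}

\begin{proof}
Here constants depend only on $k$ and $\kappa$. Every leaf of $\Delta$ is an endpoint of one of the $\kappa$ paths. Cut $\Delta$ at these endpoints and at the vertices of valence at least $3$. This gives at most $C$ arcs, each of which is a subpath of one of the paths. Consequently every embedded path in $\Delta$ is a concatenation of at most $C$ $P$-paths. Likewise, if one edge is removed from the core, each remaining component of positive rank is a union of at most $C$ $P$-paths.

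A lift of a $P$-path overlaps the axis of $e$ in fewer than $P+1$ periods, both in $\tilde\Delta$ and in $\tilde\Delta'$. So $\delta_e$ varies by at most $CP$ along a lift of an embedded path. It follows that
\begin{equation}\label{eq:core}
\tau(f)\leqslant\tau(f|_{\mathrm{core}\,\Delta})+CP .
\end{equation}
If $k=1$, then $\delta_e$ is invariant under $\pi_1\Delta$, and so $\tau(f)\leqslant CP$. We now assume $k\geqslant2$ and argue by induction on $k$.

\paragraph{Subdivision of the folding sequence.}
By \cite{Stallings}, $f$ is a sequence of folds $\Delta=\Delta_0\to\dots\to\Delta_N$, each identifying two edges, followed by an immersion. All these maps are homotopy equivalences. The immersion lifts to an isometric embedding and has $\tau=0$. Each $\Delta_i$ is a union of $\kappa$ $P$-paths.

Let $\Gamma_i$ be the core of $\Delta_i$. Call an interval $[i,j]$ \emph{short} if some edge of $\Gamma_i$ is not identified in $\Delta_j$ with any other edge of $\Gamma_i$. The interval $[i,i+1]$ is always short. Indeed, either $\Gamma_i$ has at least three edges, or it is a rose with two petals, and these cannot be identified by a homotopy equivalence.

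The image of $\Gamma_i$ in $\Delta_j$ contains $\Gamma_j$. So the number of edges of $\Gamma_i$ does not increase with $i$, and it is at least halved over an interval that is not short. Cut $[0,N]$ into short intervals, taking each in turn as long as possible. There are then at most $2\log_2V+2$ of them. By (\ref{eq:core}) it suffices to show, for a short interval $[i,j]$, that the map $f_1\colon\Gamma_i\to\Delta_j$ has $\tau(f_1)\leqslant CP(\log_2V)^{k-2}$.

\paragraph{A short interval.}
Let $E$ be an edge of $\Gamma_i$ that is the only preimage of $E'=f_1(E)$. In $\tilde\Gamma_i$, remove the open lifts of $E$ and collapse each remaining component to a point; the lifts of $E$ then form a tree. Do the same with $E'$ in $\tilde\Delta_j$. The map $\tilde f_1$ induces an equivariant map of these two trees. It is bijective on edges, and hence an isomorphism.

Suppose first that $e$ fixes no vertex of this tree. Then its axis in $\tilde\Gamma_i$ contains a lift $\tilde E$ of $E$, and its axis in $\tilde\Delta_j$ contains $\tilde f_1(\tilde E)$. Normalise the heights to vanish at the midpoints of these edges. A vertex between $e^t\tilde E$ and $e^{t+1}\tilde E$ is mapped between the images of these edges. Both of its heights lie in $[t,t+1]$, so $|\delta_e|\leqslant1$.

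Suppose now that $e$ preserves one of the collapsed components $Z$, and let $Z'$ be the corresponding component in $\tilde\Delta_j$. The two axes of $e$ lie in $Z$ and $Z'$, so the heights factor through the nearest point retractions to $Z$ and $Z'$. These retractions commute with $\tilde f_1$, because the two trees are isomorphic. Hence $\delta_e$ takes all its values on $Z$.

Since $Z$ and $Z'$ have the same stabiliser, the map $Z\to Z'$ covers a homotopy equivalence from a component of $\Gamma_i\smallsetminus E$ to a component of $\Delta_j\smallsetminus E'$. As $\Gamma_i$ has no leaves, this component has rank between $1$ and $k-1$. It is a union of at most $C$ $P$-paths, and the induction hypothesis gives the required bound.
\end{proof}

\subsection{Proof of Proposition \ref{pr:twist}}

Let $\Delta$ be the rose whose petals are subdivided and labelled by the words $\psi(a)$, $a\in X$. Let $f$ be its morphism to the standard rose. Then $\tilde\Delta$ is a subdivision of $\T$, and $f$ induces $\psi$. By Lemma \ref{le:folds}, $\tau(f)\leqslant CP(\log_2V)^{r-1}$.

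Put $t=\pow[\psi(w)]$. There is $e\ne1$ such that $\Ax(\psi(e))$ and $\Ax(\psi(w))$ overlap in a segment of length $t\|\psi(e)\|\leqslant\|\psi(w)\|$. If $e$ commutes with $w$, this inequality shows that $w$ is a power with exponent at least $t$. Then $t\leqslant\pow[w]$, and we are done.

Otherwise the two axes have no common end. The height of $\psi(e)$ is eventually constant along sequences of vertices converging to either end of $\Ax(\psi(w))$, and the two values differ by at least $t$. Take vertices far out on the axis of $w$ in $\tilde\Delta$, in both directions. Their images converge to those ends, so their own heights differ by at least $t-\tau(f)$.

Undoing the subdivision changes a difference of heights by at most $1$. So in $\T$ the axes of $e$ and $w$ overlap in length at least $(t-\tau(f)-1)\|e\|$. By (T2) this overlap is at most $\|e\|+\|w\|$. Removing one period of $e$ from it leaves a subword of a cyclically reduced conjugate of $w$. Therefore $\pow[w]\geqslant t-\tau(f)-3$, which proves the proposition. \qed

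\end{document}
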